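\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remi}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ind}{ind}

\title{Small instantons, indefinite cobordisms, and connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integer homology spheres $Y$ and $Y'$, let $d_+(Y,Y')$ be the least value of $b^+$ among cobordisms from $Y$ to $Y'$ with trivial first homology. We prove that every finite directed metric with integer values is realized exactly by $d_+$ on a set of hyperbolic homology spheres. It follows that the homology spheres, with the Dehn surgery distance, have infinite asymptotic dimension. The proof counts, modulo $2$, the ends of a moduli space of instantons of small energy. We also show that two homology spheres of arbitrarily large Dehn surgery number can have a connected sum which is surgery on a two-component link.
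\end{abstract}

\section{Introduction}

Any two integer homology spheres are cobordant, but the cobordism cannot always be chosen negative definite. This was first seen with Donaldson's theorem and the work of Fintushel--Stern \cite{FS85} and Furuta \cite{Fur}. Further obstructions come from the invariants $h$ and $d$ \cite{Fro02,OS03} and from the Chern--Simons filtration \cite{Dae,NST}. To measure the failure, define
\[
d_+(Y,Y')=\min\{b^+(W) : W\colon Y\to Y' \text{ is a smooth cobordism with } H_1(W;\Z)=0\}.
\]
This depends only on the homology cobordism classes of $Y$ and $Y'$. It is a \emph{directed metric}: it is nonnegative, vanishes on the diagonal, and satisfies the triangle inequality, though it is not symmetric.

The obstructions listed above show at most that $d_+\ge 1$. Daemi, Liu and Miller Eismeier \cite{DLM} recently proved that Fr{\o}yshov's invariant $q_3$ \cite{Fro23} satisfies
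\begin{equation}\label{q3}
q_3(Y)-q_3(Y')\le d_+(Y,Y'),\qquad q_3(Y\#P)=q_3(Y)+1,\qquad q_3(-Y)=-q_3(Y),
\end{equation}
where $P$ is the Poincar\'e sphere. They deduced that $|q_3(Y)|\le S_D(Y)$. Here the Dehn surgery number $S_D(Y)$ is the least number of components of a rationally-framed link in $S^3$ with surgery $Y$. In particular, both $d_+$ and $S_D$ are unbounded.

One integer-valued invariant detects one direction in the space of homology spheres. It is natural to ask what the rest of that space looks like. Our main result is that the triangle inequality is the only constraint on finite configurations.

\begin{thmi}\label{universal}
Let $X$ be a finite set, and let $\rho\colon X\times X\to\Z_{\ge0}$ satisfy $\rho(x,x)=0$ and $\rho(x,z)\le\rho(x,y)+\rho(y,z)$. Then there are hyperbolic integer homology spheres $Y_x$, for $x\in X$, with
\[
d_+(Y_x,Y_y)=\rho(x,y)\quad\text{for all }x,y\in X.
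\]
\end{thmi}

For example, taking $\rho$ with values in $\{0,1\}$ shows that every finite partial order is realized by the relation of negative definite cobordism.

The lower bounds come from the following inequality. Write $\Sigma_k=\Sigma(2,3,6k-1)$, which is $-1/k$ surgery on the left-handed trefoil. For a homology sphere $Y$, the Chern--Simons functional takes finitely many values in $\R/\Z$ on flat $SU(2)$-connections. Let $\epsilon(Y)$ be the least positive real number congruent to a difference of two such values.

\begin{thmi}\label{small}
Let $W$ be a compact connected oriented smooth $4$-manifold with $H_1(W;\Z)=0$ and
\[
\partial W=-\Sigma_{k_1}\sqcup\dots\sqcup-\Sigma_{k_n}\sqcup Y_1\sqcup\dots\sqcup Y_s,
\]
where the $Y_j$ are integer homology spheres. If
\begin{equation}\label{hyp}
\frac1{k_1}+\dots+\frac1{k_n}<\min\Big\{\frac1{16},\,\epsilon(Y_1),\dots,\epsilon(Y_s)\Big\},
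\end{equation}
then $b^+(W)\ge n$.
\end{thmi}

The bound involves neither the number of the $Y_j$ nor their $q_3$-invariants. Some hypothesis like \eqref{hyp} is necessary, as the product $I\times\Sigma_k$ shows.

Let $d_D(Y,Y')$ be the least number of components of a rationally-framed link in $Y$ with surgery $Y'$. Suppose the linking matrix of such a link has $n_\pm$ eigenvalues of each sign. The slam-dunk argument of \cite[Corollary 1]{DLM}, which applies in any homology sphere, produces a $2$-handle cobordism $Y\to Y'$ with $b^-=n_-$. Its mirror image produces one with $b^+=n_+$. Hence
\begin{equation}\label{surgery}
d_+(Y,Y')+d_+(Y',Y)\le d_D(Y,Y').
\end{equation}

\begin{cori}\label{cubes}
For all $r,N\ge1$ there are integer homology spheres $Y_m$, indexed by $m\in\{0,\dots,N\}^r$, with
\[
\|m-m'\|_\infty\le d_D(Y_m,Y_{m'})\le\|m-m'\|_1 .
\]
In particular, the integer homology spheres with the metric $d_D$ have infinite asymptotic dimension.
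\end{cori}

This is proved in Section~\ref{sums}. Our second consequence concerns connected sums.

\begin{cori}\label{fixed}
Let $Y$ be any integer homology sphere. If $\sum_i 1/k_i<\min\{1/16,\epsilon(Y)\}$, then
\[
S_D(Y\#\Sigma_{k_1}\#\cdots\#\Sigma_{k_n})\ge n.
\]
\end{cori}

\begin{proof}
By \eqref{surgery}, the reverse of this connected sum bounds a manifold $W$ with $H_1(W)=0$ and with $b^+(W)$ at most its Dehn surgery number. Attach $3$-handles along the connected sum spheres and apply Theorem~\ref{small}.
\end{proof}

Thus a fixed summand cannot cancel the surgery number of the Brieskorn spheres with $k$ large. If the extra summand is allowed to vary, cancellation does occur, and can be nearly total.

\begin{thmi}\label{cancel}
For every $N$ there are integer homology spheres $Y$ and $Y'$ with
\[
S_D(Y)\ge N,\qquad S_D(Y')\ge N,\qquad S_D(Y\#Y')=2.
\]
\end{thmi}

So $S_D$ is not additive, and the surgery number of a connected sum gives no bound on those of its summands.

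\begin{remi}
Auckly asked whether a connected sum of $n$ nontrivial homology spheres has $S_D\ge n$ \cite[Problem 3.102(A)]{Kir}. This is the main question left open by \cite{DLM}, and the present paper falls short of answering it. Theorem~\ref{cancel} shows that, for $n$ even, the proposed bound cannot be improved even when every summand has enormous surgery number. We also obtain no new bound for the surgery number of an individual Seifert fibered homology sphere.
\end{remi}

\subsubsection*{Outline}
Section~\ref{instantons} proves Theorem~\ref{small}. Section~\ref{sums} computes $d_+$ exactly on a family of sums of Brieskorn spheres, and deduces Theorem~\ref{universal} and Corollary~\ref{cubes}. Section~\ref{triples} proves Theorem~\ref{cancel} and is independent of the other two.

\subsubsection*{History}
Instantons of small energy on Brieskorn spheres were used by Fintushel--Stern \cite{FS85} and Furuta \cite{Fur} to study definite manifolds. Daemi \cite{Dae} and Nozaki--Sato--Taniguchi \cite{NST} turned this into Floer-theoretic invariants. The idea of compensating for $b^+>0$ with degree-one mod $2$ classes in the gluing parameters is due to Donaldson \cite{Don86}. That each Brieskorn summand compensates for one unit of $b^+$ is the insight of \cite{Fro23,DLM}. What is added here is a version which tolerates arbitrary further boundary components, and a way of cutting down the moduli space which replaces the Floer-theoretic argument. The Heegaard triples of Section~\ref{triples} are familiar from \cite{OS06,GK}. A different, group-theoretic, approach to surgery numbers of connected sums appears in \cite{CL}.

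\section{Instantons of small energy}\label{instantons}

We work with $SU(2)$-connections and follow the conventions of \cite{Don02,DLM}. The trivial connection on a $3$-manifold is written $\theta$. The \emph{energy} of a connection $A$ with flat limits is the topological quantity
\[
\kappa(A)=\frac1{8\pi^2}\int\operatorname{tr}(F_A\wedge F_A).
\]
Its \emph{index} is the formal dimension of its moduli space, before dividing by translation in the case of a cylinder. Energy is additive under gluing. The index is additive under gluing along a nondegenerate irreducible flat connection, and gains $3$ under gluing along $\theta$.

\subsection{The Brieskorn spheres}

Put $p=6k-1$. We recall the computation of Fintushel and Stern \cite[\S\S2--3]{FS90}, specialized to $\Sigma_k$. Every irreducible flat connection $\beta$ on $\Sigma_k$ is nondegenerate, and there is an integer $e$, not divisible by $p$, with the following property. A connection $A$ on $\R\times\Sigma_k$ running from $\beta$ to $\theta$ satisfies
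\begin{equation}\label{FS}
\kappa(A)\equiv\frac{e^2}{24p}\pmod \Z,\qquad \ind(A)=8\kappa(A)+\delta(\beta),\qquad \delta(\beta)=\frac13+c(e),
\end{equation}
where
\[
c(e)=\frac2p\sum_{j=1}^{p-1}\cot\frac{6\pi j}p\,\cot\frac{\pi j}p\,\sin^2\frac{\pi ej}p .
\]
In their formula, the singular fibers of orders $2$, $3$ and $p$ contribute $0$, $\frac13$ and $c(e)$ respectively. It follows from \eqref{FS} that
\begin{equation}\label{gap}
\epsilon(\pm\Sigma_k)\ge\frac1{24p}>\frac1{144k}.
\end{equation}

\begin{lemma}\label{delta}
Every irreducible flat connection on $\Sigma_k$ has $\delta(\beta)\ge1-27/p$.
\end{lemma}

\begin{proof}
Write $((x))$ for the sawtooth function, equal to $\{x\}-\frac12$ off $\Z$ and to $0$ on $\Z$. Since $6k\equiv1$ modulo $p$, Eisenstein's formula gives
\[
\sum_{j=1}^{p-1}\cot\frac{6\pi j}p\,\sin\frac{2\pi tj}p=-2p\,((tk/p)).
\]
We also have $2\cot x\,\big(\sin^2(e+1)x-\sin^2ex\big)=\sin2(e+1)x+\sin2ex$. Together these give
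\[
c(e+1)-c(e)=-2\,(((e+1)k/p))-2\,((ek/p)).
\]
For $0<e<p$ we have $((ek/p))=\{e/6\}+\frac e{6p}-\frac12$. Starting from $c(0)=0$, induction now gives
\[
c(e)=\frac{e(p-e)}{3p}+\varpi(e)\qquad(0<e<p),
\]
where $\varpi(e)=\frac13,\,1,\,1,\,\frac13,\,-1,\,-1$ for $e\equiv1,\dots,6$ modulo $6$.

The function $c$ is even and $p$-periodic, so we may assume $0<e\le p/2$. If $e\ge10$, then $c(e)\ge\frac e6-1\ge\frac23$. If $e\le9$, then $\frac e3+\varpi(e)\ge\frac23$ by inspection, so $c(e)\ge\frac23-\frac{27}p$.
\end{proof}

Perturb the Chern--Simons functional on $\Sigma_k$ by a small holonomy perturbation which vanishes near the flat connections, creates no new critical points, and makes the moduli spaces of trajectories regular \cite[\S5.5]{Don02}. Nonconstant trajectories then have positive index. Their energies lie in $\frac1{24p}\Z$, and so are nonnegative once the perturbation is small enough.

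\begin{lemma}\label{emit}
If $k>16$, there is an irreducible flat connection $\alpha$ on $\Sigma_k$ with the following properties.
\begin{enumerate}
\item[(i)] Modulo translation, the number of index-one trajectories from $\alpha$ to $\theta$ is odd. Their energy is less than $1/k$.
\item[(ii)] Every other nonconstant trajectory which starts at $\alpha$ or at $\theta$ has energy at least $1/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is shown in \cite[\S2.1]{DLM} that $q_3(\Sigma_k)=1$. By the definition of $q_3$, the mod $2$ count $\delta_1$ of index-one trajectories to $\theta$ is then nonzero on some generator $\alpha$. The energy $\kappa_0$ of these trajectories satisfies $8\kappa_0=1-\delta(\alpha)$. Lemma~\ref{delta} gives $\kappa_0\le 27/(8p)<1/k$, which proves (i). Since $\kappa_0\ge0$, we also have $\delta(\alpha)\le1$.

As $p>54$, Lemma~\ref{delta} gives $\delta(\beta)\ge\frac12$ for all irreducible $\beta$. Consider a nonconstant trajectory of energy $\kappa$, so that $\ind\ge1$.
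\begin{itemize}
\item If it runs from $\alpha$ to an irreducible $\beta$, then $8\kappa=\ind-\delta(\alpha)+\delta(\beta)\ge\frac12$.
\item If it runs from $\alpha$ to $\theta$ and $\ind>1$, then $\kappa\ge\kappa_0+1$.
\item If it runs from $\theta$ to an irreducible $\beta$, then $8\kappa=\ind+3+\delta(\beta)>4$.
\item If it runs from $\theta$ to $\theta$, then $8\kappa=\ind+3\ge4$.\qedhere
\end{itemize}
\end{proof}

\subsection{The moduli spaces}

Let $W$ be as in Theorem~\ref{small}, and suppose for a contradiction that $b^+(W)<n$. After taking connected sums with $\mathbb{CP}^2$, we may assume
\[
b^+(W)=n-1.
\]
Attach cylindrical ends to $W$, regarding the $\Sigma_{k_i}$ as incoming. By \eqref{hyp}, each $k_i>16$. Let $\alpha_i$ be the flat connection of Lemma~\ref{emit} on $\Sigma_{k_i}$. Let $\mathcal B_i$ be the finite set of index-one trajectories from $\alpha_i$ to $\theta$, modulo translation, and let $\kappa_i$ be their energy.

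For $S\subset[n]=\{1,\dots,n\}$, let $M_S$ be the moduli space of instantons on $W$ of energy $\sum_{i\in S}\kappa_i$, with limit $\alpha_i$ on the $i$th end for $i\in S$, and limit $\theta$ on all other ends. The trivial connection $\Theta$ on $W$ has index $-3-3b^+(W)=-3n$. Gluing on an element of $\mathcal B_i$ adds $4$. The formal dimension of $M_S$ is therefore
\begin{equation}\label{dim}
\dim M_S=4|S|-3n.
\end{equation}

The equation is perturbed as above on the ends $\Sigma_{k_i}$, and is unperturbed on the ends $Y_j$, where the limit $\theta$ is nondegenerate. We add a small holonomy perturbation in a compact part of $W$, so that all irreducible solutions in the spaces $M_S$ are regular.

For $S\ne\emptyset$ every solution has an irreducible limit, so $M_S$ is a smooth manifold of dimension \eqref{dim}. The space $M_\emptyset$ contains no irreducibles, by \eqref{dim}. Since $H_1(W)=0$, the only reducible flat connection is $\Theta$, and it is an isolated solution. So $M_\emptyset=\{\Theta\}$ when the perturbations are small.

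\begin{lemma}\label{compact}
Every sequence in $M_{[n]}$ has a subsequence converging to a broken solution which consists of an element of some $M_S$ and an element of $\mathcal B_i$ for each $i\notin S$.
\end{lemma}

\begin{proof}
The total energy $E=\sum\kappa_i$ is less than the right-hand side of \eqref{hyp}. Pass to a weak limit. Its component on $W$ has energy at least $-\eta$, where $\eta$ tends to zero with the perturbations, and its other components have nonnegative energy. For small perturbations, every bubble or trajectory in the limit thus has energy less than the right-hand side of \eqref{hyp}. In particular there are no bubbles.

A nonflat finite-energy instanton on $\R\times Y_j$ has flat limits \cite{MMR}, so its energy is at least $\epsilon(Y_j)$. Hence no energy escapes along these ends. Since $\theta$ is isolated and nondegenerate, the convergence there is strong, with limit $\theta$.

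On the end $\Sigma_{k_i}$, the broken trajectory starts at $\alpha_i$. By Lemma~\ref{emit}(ii), it is either constant or a single element of $\mathcal B_i$.
\end{proof}

We now cut down $M_{[n]}$. Fix a point $x\in W$. For each $i$, fix a proper ray from $x$ out the $i$th end, ending at a basepoint of $\Sigma_{k_i}$, and fix a frame of the adjoint bundle of $\alpha_i$ at that basepoint. The stabilizer of $\alpha_i$ is $\{\pm1\}$. So for $A\in M_S$ and $i\in S$, parallel transport along the ray gives a well-defined frame $g_i(A)$ of the adjoint bundle at $x$. Put
\[
I(S)=\{i : i\in S\text{ and }i+1\in S\}.
\]
For $i\in I(S)$ we obtain a smooth map $g_i^{-1}g_{i+1}\colon M_S\to SO(3)$.

Let $D\cong\mathbb{RP}^2\subset SO(3)$ be the set of rotations by $\pi$. For $r=(r_1,\dots,r_{n-1})\in SO(3)^{n-1}$, define
\[
Z_S=\{A\in M_S : g_i^{-1}g_{i+1}\in r_iD\ \text{ for all } i\in I(S)\}.
\]
By Sard's theorem, we may choose $r$ so that $Z_S$ is cut out transversely for every nonempty $S$. Then $Z=Z_{[n]}$ is a $1$-manifold.

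Each index occurs in at most two of the defining conditions, and this is the reason for choosing them as we have. If $|S|=n-\ell$, then
\begin{equation}\label{count}
|I(S)|\ge n-1-2\ell,
\end{equation}
and so $\dim Z_S\le 1-2\ell$. Hence $Z_S$ is empty whenever $\emptyset\ne S\ne[n]$.

\begin{lemma}\label{ends}
Every sequence in $Z$ has a subsequence which converges either in $Z$, or to a broken solution $(\Theta,B_1,\dots,B_n)$ with $B_i\in\mathcal B_i$.
\end{lemma}

\begin{proof}
In Lemma~\ref{compact}, convergence is strong on the ends indexed by $S$. The frames $g_i$ with $i\in S$ therefore converge. So if $S$ is nonempty, the component on $W$ lies in $Z_S$, which forces $S=[n]$.
\end{proof}

\subsection{A parity count}

Let $J$ be the join of $n$ copies of $SO(3)$. Its points are tuples $(\lambda_i,q_i)_{i\le n}$ with $\lambda_i\ge0$, $\sum\lambda_i=1$ and $q_i\in SO(3)$, where $q_i$ is forgotten when $\lambda_i=0$. The group $SO(3)$ acts freely on $J$ by left multiplication. For nonempty $S$, let $J_S$ be the stratum on which $\lambda_i>0$ exactly for $i\in S$. Then $J_S/SO(3)$ has dimension $4|S|-4$.

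A \emph{system} consists of an element $r\in SO(3)^{n-1}$ and equivariant maps
\[
\psi\colon J\to(\R^3)^{n-1},\qquad g_i\colon\{\lambda_i>0\}\to SO(3)\quad(1\le i\le n).
\]
We require that these maps are continuous and smooth on each stratum, and that $q_i^{-1}g_i$ is everywhere a rotation by less than $\pi$. A \emph{solution} is an orbit in some $J_S$ on which
\[
\psi=0,\qquad g_i^{-1}g_{i+1}\in r_iD\quad\text{for all }i\in I(S).
\]
The solutions form a closed subset of the compact space $J/SO(3)$. The system is \emph{regular} if all solutions lie in $J_{[n]}$ and are cut out transversely. In that case there are finitely many.

\begin{lemma}\label{parity}
A regular system has an odd number of solutions.
\end{lemma}

\begin{proof}
First consider a model. Fix a unit vector $u\in\R^3$, and take $r_i=1$, $g_i=q_i$ and
\[
\psi=\big(\lambda_iq_iu-\lambda_{i+1}q_{i+1}u\big)_{1\le i<n}.
\]
The equation $\psi=0$ is cut out transversely. It says that all $\lambda_i$ are equal and that each $q_i^{-1}q_{i+1}$ lies in the circle of rotations about $u$. This circle meets $D$ transversely in one point. So the model is regular and has exactly one solution.

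Any system is joined to the model by a path of systems: interpolate $\psi$ linearly, move $g_i$ to $q_i$ along the shortest geodesic, and move $r$ along a path. We may perturb a system by moving $r$, and by adding $\sum_i\lambda_iq_iv_{ij}$ to the $j$th component of $\psi$, where $v_{ij}\in\R^3$. On every stratum, these finitely many parameters act submersively on the defining conditions. Apply them along the path, with a cutoff vanishing at its endpoints. By Sard's theorem, we may assume that the solutions along the path are cut out transversely on every stratum.

If $|S|=n-\ell$, then by \eqref{count} the solutions in $[0,1]\times J_S/SO(3)$ form a manifold of dimension at most
\[
1+(4|S|-4)-3(n-1)-(n-1-2\ell)=1-2\ell .
\]
So there are none for $\ell>0$. The solutions along the path thus form a compact $1$-manifold, which is a cobordism from the solutions of the given system to a single point.
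\end{proof}

\subsection{Proof of Theorem~\ref{small}}

Fix $B=(B_1,\dots,B_n)\in\prod\mathcal B_i$. Each $B_i$ is regular. The connection $\Theta$ has stabilizer $SU(2)$, no infinitesimal deformations, and obstruction space $H^+(W)\otimes\mathfrak{su}(2)\cong(\R^3)^{n-1}$.

We use the standard Kuranishi description of the moduli space near the broken solution $(\Theta,B)$. See \cite[\S5]{Don86}, \cite[\S\S7.2, 8.2]{DK} and \cite[\S4.4]{Don02}; the case of two necks is used in \cite[\S5.2]{DLM}. Let $C$ be a small open cone on $SO(3)$, with coordinates $(\lambda,q)$. Here $-\log\lambda$ is the length of a neck and $q$ is the gluing parameter. The description is as follows.
\begin{enumerate}
\item[(a)] To each point $(\lambda_i,q_i)$ of $C^n$ is assigned a connection on $W$, framed at $x$. It is obtained by gluing $B_i$ to $\Theta$ for those $i$ with $\lambda_i>0$, and it solves the instanton equation modulo the obstruction space. The assignment is $SO(3)$-equivariant, smooth on each stratum, and continuous for convergence to broken solutions.
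\item[(b)] The remaining component of the equation is a continuous equivariant map $\psi\colon C^n\to(\R^3)^{n-1}$, smooth on each stratum. On the stratum indexed by $S$, the quotient $\psi^{-1}(0)/SO(3)$ is a Kuranishi model for an open subset of $M_S$.
\item[(c)] Every element of $M_{[n]}$ sufficiently close to $(\Theta,B)$ arises in this way, from a unique orbit.
\end{enumerate}

The frame $g_i$ is defined for all of these connections with $\lambda_i>0$. It is continuous there, and the framing at $x$ makes it an equivariant map to $SO(3)$. As all the $\lambda_j$ tend to zero, the connection converges to $B_i$ on the $i$th end, and to the trivial connection along the rest of the ray, with exponentially small error in the neck. So $q_i^{-1}g_i$ converges uniformly to a constant determined by the holonomy of $B_i$. We absorb this constant into $q_i$.

For small $t>0$, the subset $\{\sum\lambda_i=t\}$ of $C^n$ is a copy of $J$, and on it $(r,\psi,g_i)$ is a system. Its solutions in $J_S$ are elements of $Z_S$, so they all lie in the top stratum. If $t$ is a regular value of $\sum\lambda_i$ on $Z$, the system is regular. By Lemma~\ref{parity}, it has an odd number of solutions.

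For each $B$, remove from $Z$ the part where $\sum\lambda_i<t$. By Lemma~\ref{ends}, what remains is a compact $1$-manifold. Each $B$ contributes an odd number of boundary points, and the number of choices of $B$ is odd by Lemma~\ref{emit}(i). So this compact $1$-manifold has an odd number of boundary points, a contradiction.\qed

\section{Sums of Brieskorn spheres}\label{sums}

Fix $r,N\ge1$ and put $k_j=(300N)^j$ for $j\ge0$. For $m\in\Z^r$, define
\[
Y_m=\mathop{\#}_{j=1}^r m_j\Sigma_{k_j},\qquad t_j(m)=m_j+\dots+m_r,\qquad t_{r+1}(m)=0.
\]
A negative coefficient indicates the reversed orientation.

We need two elementary cobordisms.
\begin{itemize}
\item Surgery with coefficient $-1/k$ on a knot is $(-1)$-surgery on $k$ Seifert-framed parallel copies. So there are negative definite $2$-handle cobordisms $S^3\to\Sigma_k\to\Sigma_l$ for $k<l$.
\item The manifold $-\Sigma_k$ is obtained by $0$-surgery on the right-handed trefoil and $(-k)$-surgery on a meridian. So it bounds a simply connected manifold $T_k$ with $b^+(T_k)=1$.
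\end{itemize}

\begin{prop}\label{formula}
If $\|m-m'\|_\infty\le N$, then
\[
d_+(Y_m,Y_{m'})=\max_{1\le j\le r+1}\big(t_j(m)-t_j(m')\big).
\]
\end{prop}

\begin{proof}
Put $u=m-m'$, and write $u_i^\pm=\max(\pm u_i,0)$. Deleting an arc from a cobordism $Y_m\to Y_{m'}$ gives a filling of $-Y_m\#Y_{m'}$, and attaching a $3$-handle reverses this. The connected sum is homology cobordant to $-Y_u$. So $d_+(Y_m,Y_{m'})$ is the least $b^+$ of a manifold with trivial first homology bounded by $-Y_u$.

Let $W$ be such a manifold, and fix $j\le r$. Attach $3$-handles to separate the summands of the boundary. There are then $u_i^+$ boundary components $-\Sigma_{k_i}$ and $u_i^-$ boundary components $\Sigma_{k_i}$. For each $i\ge j$, cap off the latter with copies of $T_{k_i}$. The result has trivial first homology, and its $b^+$ is $b^+(W)+\sum_{i\ge j}u_i^-$.

We apply Theorem~\ref{small} to the components $-\Sigma_{k_i}$ with $i\ge j$, letting the components with $i<j$ play the role of $Y_1,\dots,Y_s$. Hypothesis \eqref{hyp} holds by \eqref{gap}, because
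\[
\sum_{i\ge j}\frac{u_i^+}{k_i}<\frac{2N}{k_j}=\frac1{150\,k_{j-1}}.
\]
We obtain $b^+(W)+\sum_{i\ge j}u_i^-\ge\sum_{i\ge j}u_i^+$, that is, $b^+(W)\ge t_j(u)$. The case $j=r+1$ is trivial.

For the reverse inequality, go through the summands of $-Y_u$ in order of decreasing $i$. Pair each summand $-\Sigma_{k_i}$ with an unused summand $\Sigma_{k_l}$ having $l>i$, whenever one is available. After the summands with $i\ge j$ have been treated, the number of unpaired negative summands is $\max_{j'\ge j}t_{j'}(u)$, by descending induction on $j$.

Each pair $-\Sigma_{k_i}\#\Sigma_{k_l}$ bounds a negative definite manifold with trivial first homology, and so does each unpaired $\Sigma_{k_l}$. Each unpaired $-\Sigma_{k_i}$ bounds $T_{k_i}$. The boundary sum of all these manifolds has $b^+=\max_jt_j(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
We use Fr\'echet's embedding of a finite metric space in $\ell^\infty$. Write $X=\{x_1,\dots,x_r\}$, and choose $N\ge1$ with $N\ge2\max\rho$. For $x\in X$, let $m(x)\in\Z^r$ be the unique vector with
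\[
t_j(m(x))=\rho(x,x_j)\qquad(1\le j\le r).
\]
Then $\|m(x)-m(y)\|_\infty\le N$ for all $x$ and $y$. The triangle inequality gives $\rho(x,x_j)-\rho(y,x_j)\le\rho(x,y)$, with equality when $x_j=y$. Proposition~\ref{formula} therefore gives
\[
d_+(Y_{m(x)},Y_{m(y)})=\rho(x,y).
\]
Finally, Myers' theorem \cite{Mye} provides a hyperbolic homology sphere $Y_x$ which is homology cobordant to $Y_{m(x)}$. This replacement does not change $d_+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cubes}]
Take the manifolds $Y_m$ above. Adding or removing a summand $\Sigma_k$ costs one Dehn surgery, which gives the upper bound. Put $u=m-m'$. By \eqref{surgery} and Proposition~\ref{formula},
\[
d_D(Y_m,Y_{m'})\ge\max_jt_j(u)-\min_jt_j(u)\ge|t_i(u)-t_{i+1}(u)|=|u_i|
\]
for every $i$. Thus arbitrarily large cubes in $\Z^r$ embed with distortion at most $r$. By the Lebesgue covering lemma the asymptotic dimension is at least $r$, and $r$ is arbitrary.
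\end{proof}

\section{Heegaard triples and cancellation}\label{triples}

Let $F$ be a closed oriented surface of genus two, and let $H_\alpha$, $H_\beta$, $H_\gamma$ be oriented handlebodies with boundary $F$. Write $Y_{\alpha\beta}=H_\alpha\cup_F-H_\beta$ and $L_\alpha=\ker\big(H_1(F)\to H_1(H_\alpha)\big)$, and similarly for the other indices. Then $Y_{\alpha\beta}$ is a homology sphere exactly when $H_1(F)=L_\alpha\oplus L_\beta$.

\begin{lemma}\label{triple}
Let $\beta_1,\beta_2\subset F$ be a cut system for $H_\beta$. Surgery on $\beta_1\cup\beta_2\subset Y_{\alpha\gamma}$, with the framing given by $F$, produces $Y_{\alpha\beta}\#Y_{\beta\gamma}$.
\end{lemma}

\begin{proof}
Each surgery solid torus is the union of two $2$-handles, one attached to $H_\alpha$ and the other to $-H_\gamma$. The two sides become $Y_{\alpha\beta}$ and $Y_{\beta\gamma}$, each with a ball removed. They are glued along their boundary spheres.
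\end{proof}

\begin{lemma}\label{twist}
Suppose $Y_{\alpha\beta}$ and $Y_{\beta\gamma}$ are homology spheres, and fix a sign. One can reglue $H_\gamma$, without changing $Y_{\beta\gamma}$, so that $Y_{\alpha\gamma}$ is a homology sphere and the link of Lemma~\ref{triple} has linking matrix $\pm I$ with the chosen sign.
\end{lemma}

\begin{proof}
Let $b_i=[\beta_i]$, and let $x_1,x_2$ be the basis of $L_\alpha$ with $x_i\cdot b_j=\delta_{ij}$. The Lagrangian $L_\gamma$ is complementary to $L_\beta$, so it is spanned by the classes $x_i+\sum_jS_{ij}b_j$ for a symmetric integer matrix $S$.

A Dehn twist along a meridian of $H_\beta$ extends over $H_\beta$, so regluing $H_\gamma$ by it does not change $Y_{\beta\gamma}$. If the meridian has class $\sum v_jb_j$, the twist changes $S$ by $\pm vv^{T}$. Using meridians in the classes $b_1$, $b_2$ and $b_1+b_2$, we can therefore arrange $S=\sigma I$ for either $\sigma=1$ or $\sigma=-1$. Then $L_\gamma$ is complementary to $L_\alpha$, and
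\[
b_i=-\sigma x_i+\sigma(x_i+\sigma b_i)\in L_\alpha\oplus L_\gamma .
\]
Up to a universal sign, the linking number of $b_i$ with a pushoff of $b_j$ is the intersection number of the $L_\alpha$-component of $b_i$ with the $L_\gam$-component of $b_j$. This intersection number is $-\sigma\delta_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cancel}]
Call a homology sphere \emph{small} if it has a Heegaard splitting of genus two. The Poincar\'e sphere is small.

Given a small $Y=Y_{\alpha\beta}$, choose $H_\gamma$ with $Y_{\beta\gamma}=P$, and apply Lemma~\ref{twist} with the positive sign. The trace of the surgery in Lemma~\ref{triple}, turned around, is a negative definite cobordism $Y\#P\to Y_{\alpha\gamma}$ with trivial first homology. By \eqref{q3}, the small homology sphere $Y_{\alpha\gamma}$ has $q_3(Y_{\alpha\gamma})\ge q_3(Y)+1$. Repeating this, we find a small $Y$ with $q_3(Y)\ge N$.

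Write this $Y$ as $Y_{\alpha\beta}$, and now choose $H_\gamma$ with $Y_{\alpha\gamma}=S^3$. Apply Lemma~\ref{twist} with the negative sign and with the roles of $\alpha$ and $\beta$ exchanged. Then $Y'=Y_{\beta\gamma}$ is a homology sphere, and there is a negative definite $2$-handle cobordism
\[
Y'\longrightarrow Y_{\beta\alpha}\#Y_{\alpha\gamma}=-Y.
\]
By \eqref{q3}, $q_3(Y')\le-q_3(Y)\le-N$. Since $|q_3|\le S_D$, both $Y$ and $Y'$ have Dehn surgery number at least $N$.

On the other hand, Lemma~\ref{triple} exhibits $Y\#Y'=Y_{\alpha\beta}\#Y_{\beta\gamma}$ as surgery on a two-component link in $Y_{\alpha\gamma}=S^3$. We may assume $N\ge1$, so that $Y\#Y'$ is a reducible homology sphere. By Gordon and Luecke \cite[Theorem 3]{GL}, it is not surgery on a knot. Hence $S_D(Y\#Y')=2$.
\end{proof}

\end{document}
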